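\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\ol}[1]{\overline{#1}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Bez}{Bez}

\title{Almost all polynomial maps are stable.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We combine a determinant estimate for Galois orbits with the ramification at one bad prime to show that, for most polynomial self-maps of affine $N$-space over $\Z$, the irreducibility of all iterated fibres over a point is decided by finitely many of them. Together with the large sieve, this shows that almost all polynomial maps of a given degree, in any number of variables, have all their iterated fibres over the origin irreducible. When the topological degree is at least five, the Galois groups of these fibres have $2$-power index in the full iterated wreath products.
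\end{abstract}

\section{Introduction.}

Let $f:\A^N\to\A^N$ be given by $N$ polynomials of degree at most $d$ with integer coefficients, where $d\ge2$, and let $F$ be the homogeneous part of $f$ of degree $d$. We call $f$ \emph{regular} if $F$ has no nontrivial zero, that is, if $f$ extends to an endomorphism of $\PP^N$ of degree $d$. The iterate $f^n$ is then a finite map of degree $D^n$, where
\[
D:=d^N.
\]
For a point $a\in\Z^N$, put
\[
T_n:=f^{-n}(a)\subset\ol{\Q}^N,\qquad K_n:=\Q(T_n),\qquad G_n:=\Gal(K_n/\Q).
\]
The sets $T_n$ are the levels of a rooted tree, and the action of $\Gal(\ol\Q/\Q)$ on this tree is the arboreal representation of $(f,a)$. The first thing to ask about it is whether it is transitive on each level.

\begin{definition}
The pair $(f,a)$ is \emph{stable} if $f$ is regular and, for every $n$, the set $T_n$ is a single Galois orbit of $D^n$ points.
\end{definition}

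For $N=1$ this says that all the polynomials $f^n(x)-a$ are irreducible. The notion goes back to Odoni \cite{odoni}, who showed that the iterates of the generic polynomial have iterated wreath products of symmetric groups as their Galois groups. By Hilbert's irreducibility theorem, for each \emph{fixed} $n$ the group $G_n$ is then as large as possible for almost all $f$. This argument says nothing about all $n$ at once. Indeed, Dittmann and Kadets \cite{dk} have constructed Hilbertian fields over which no arboreal representation of a polynomial is surjective.

Several results in one variable do cover all $n$. Eisenstein polynomials are stable at $0$ \cite{odoni}. R. Jones and Levy \cite{jl} conjecture that the number of Galois orbits on $T_n$ is bounded whenever $a$ is not periodic, and they prove this under a hypothesis of Eisenstein type; see also Ingram \cite{ingram}. Special polynomials with surjective arboreal representation were found by Stoll \cite{stoll}, Looper \cite{looper1}, Benedetto and Juul \cite{bj} and Specter \cite{specter}, among others. As for density, Ahmadi, Luca, Ostafe and Shparlinski \cite{alos} prove that almost all monic quadratic polynomials over $\Z$ are stable at $0$. The quadratic case is special, since there stability follows once a single critical orbit contains no squares.

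Much less is known for $N\ge2$. The conjecture of Jones and Levy is extended to points of $\PP^N$ in \cite[Conjecture 19.9]{trends}, and the size of $G_n$ in higher dimension is the subject of \cite[Question 1.1]{bdght}. The cases over number fields that we know of concern maps coming from algebraic groups, as in \cite{jr}, or maps built from maps of one variable.

This paper proves that almost all polynomial maps are stable, in every dimension $N$ and every degree $d$ with $d^N\ge3$. For $d^N\ge5$ it also determines their groups $G_n$ up to a $2$-power index.

\section{Statement of Results.}

We fix $N\ge1$ and $d\ge2$ with $D\ge3$. Unless otherwise indicated, constants depend only on $N$ and $d$. Let $\cP\simeq\A^M$ be the space of polynomial maps $\A^N\to\A^N$ of degree at most $d$, and put
\[
\cP(H):=\{f\in\cP(\Z):\text{ all coefficients of $f$ lie in }[-H,H]\}.
\]

We study the tree two levels at a time. Let $W:=S_D\wr S_D$, acting on the $D^2$ pairs $\nu=(i,k)$ with $1\le i,k\le D$. For regular $f$, a \emph{frame} over a point $y$ is a tuple $\bx=(x_\nu)$ of $D^2$ distinct points with $f^2(x_\nu)=y$, such that $f(x_{(i,k)})$ depends only on $i$. If there are frames over $y$, then $W$ acts simply transitively on them by $(\bx w)_\nu=x_{w\nu}$. We say that $f$ has \emph{full monodromy} if the variety of all frames is irreducible over $\Q$. Equivalently, the system $f^2(x)=y$ has Galois group $W$ over the rational function field $\Q(y)$.

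Suppose that $T_n$ is a single Galois orbit and that there are frames over $\beta\in T_n$. The action of $\Gal(\ol\Q/\Q(\beta))$ on $f^{-2}(\beta)$ then gives a subgroup
\[
\Gamma_n\subseteq W,
\]
whose conjugacy class does not depend on $\beta$.

\begin{definition}
Level $n$ is \emph{large} for $(f,a)$ if $T_n$ is a single Galois orbit of $D^n$ points, there are frames over these points, and $\Gamma_n$ contains $A_D^D$ and acts on $f^{-1}(\beta)$ as $A_D$ or $S_D$.
\end{definition}

If level $n$ is large, then $T_{n+1}$ is a single Galois orbit of $D^{n+1}$ points. Our main technical result is that, from a certain level on, transitivity forces largeness. It requires an \emph{admissible prime}, which roughly speaking is a prime dividing the resultant of $F$ in the most generic way (see section \ref{admissible}).

\begin{theorem}\label{criterion}
There is a constant $C_0$ with the following property. Let $H\ge16$, let $f\in\cP(H)$ have an admissible prime and full monodromy, and let $a\in\Z^N\cap[-H,H]^N$. If $T_n$ is a single Galois orbit of $D^n$ points for some
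\[
n\ge C_0\log\log H,
\]
then every level $m\ge n$ is large.
\end{theorem}

The remaining levels are few enough to be sieved, and we obtain the following.

\begin{theorem}\label{main}
For each $a\in\Z^N$,
\[
\lim_{H\to\infty}\frac{|\{f\in\cP(H):\text{ every level is large for }(f,a)\}|}{|\cP(H)|}=1.
\]
In particular, $(f,a)$ is stable for almost all $f$.
\end{theorem}

One may instead fix the map and vary the point. The result is a form of Hilbert's irreducibility theorem for all iterates at once. Its exponent is the same as in Cohen's bound \cite{cohen} for a single cover.

\begin{theorem}\label{hilbert}
Almost all $f\in\cP(\Z)$ have an admissible prime and full monodromy. For any such $f$, the number of $a\in\Z^N\cap[-X,X]^N$ for which some level is not large is
\[
\ll_f X^{N-1/2}(\log X)^{C_1}\qquad(X\ge16),
\]
where $C_1$ depends only on $N$ and $d$.
\end{theorem}

An algebraic lemma converts largeness into a statement about the groups $G_n$.

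\begin{lemma}\label{grouplemma}
Suppose that $D\ge5$ and that every level is large for $(f,a)$. Then
\[
\Gal(K_{n+1}/K_n)\supseteq A_D^{D^n}\qquad\text{for all }n\ge0.
\]
In particular, the index of $G_n$ in the $n$-fold iterated wreath product of $S_D$ is a power of $2$.
\end{lemma}

We do not determine this power of $2$, which depends on the discriminants of infinitely many fibres. We also note that the method needs a prime dividing the resultant of $F$, so it does not apply to maps with unit resultant, such as monic polynomials in one variable.

Section \ref{admissible} describes the preimages of $a$ at an admissible prime $p$. Most of them have small degree over $\Q_p$, while one particular inverse branch of $f^j$ has ramification exponential in $j$. In section \ref{orbits} we show that every Galois orbit of frames passes through this branch often, and we deduce Theorem \ref{criterion}. Section \ref{groups} contains the proof of Lemma \ref{grouplemma}, and section \ref{sieve} those of Theorems \ref{main} and \ref{hilbert}. In section \ref{primes} we give an application to the prime divisors of orbits.

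\section{Admissible primes.}\label{admissible}

\subsection{The definition of an admissible prime.}

Let $E$ be the homogeneous part of $f$ of degree $d-1$, and let a bar denote reduction modulo $p$. We call $b\in\PP^{N-1}(\ol\F_p)$ \emph{good} if the condition $\ol F(\xi)\in\ol\F_p\cdot b$ defines exactly $d^{N-1}$ points $\xi$ of $\PP^{N-1}(\ol\F_p)$. The condition consists of $N-1$ equations of degree $d$, so by B\'ezout's theorem these then meet transversally.

Let $k_0\ge2$ be an even integer. It will be chosen in section \ref{conclusion}, in terms of $N$ and $d$ only, and until then any dependence of constants on $k_0$ is indicated.

\begin{definition}\label{defadm}
A prime $p\nmid d(d-1)$ is \emph{admissible} for $f\in\cP(\Z)$ if the following hold.
\begin{itemize}
\item[1.] $\ol F$ has exactly one zero $\ol h$ in $\PP^{N-1}(\ol\F_p)$, and the image of the derivative $d\ol F(\ol h)$ is the kernel of a nonzero linear form $\lambda$. If $h\in\Z_p^N$ lifts $\ol h$, then $\lambda$ vanishes on neither $\ol{E(h)}$ nor $\ol{F(h)/p}$.
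\item[2.] The point $\ol h$ is good, and so is every point sent to $\ol h$ by at most $k_0$ applications of the rational map $\ol F$.
\item[3.] If $d=2$, the $(k_0+1)$st iterate of the polynomial $\zeta^2+\omega\zeta$ has simple roots, where $\omega=\lambda(\ol{E(h)})/\lambda(\ol h)$.
\end{itemize}
\end{definition}

These conditions depend only on $f$ modulo $p^2$. Transversality at $\ol h$ shows that $\lambda(b)\ne0$ for every good $b$; in particular $\lambda(\ol h)\ne0$. For $N=1$ the conditions say that $p$ divides the leading coefficient exactly once and does not divide the next one.

For the rest of this section and the next, we fix an admissible prime $p$ and an embedding $\ol\Q\subset\C_p$. We write $|x|$ for the maximum norm on $\C_p^N$, with $|p|=1/p$, and call it the \emph{size} of $x$. The \emph{direction} of $x\ne0$ is its image in $\PP^{N-1}(\ol\F_p)$. Let $\Lambda$ be the $\C_p$-span of a complement to $\Z_ph$ in $\Z_p^N$. For $u\in\Lambda$ we have
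\begin{equation}\label{expansion}
f(th+u)=t^dF(h)+t^{d-1}\bigl(dF(h)u+E(h)\bigr)+(\text{terms of lower degree in }t).
\end{equation}
By Euler's identity $d\ol F(\ol h)$ kills $\ol h$, so it maps the reduction of $\Lambda$ isomorphically onto $\ker\lambda$.

\begin{lemma}\label{ball}
The map $f$ is regular, and every point of $\cT:=\bigcup_nT_n$ has size at most $p$.
\end{lemma}
\begin{proof}
If $x$ has direction other than $\ol h$, then $|F(x)|=|x|^d$. If $u\in\Lambda$ and $|u|<1$, then $F(h+u)=F(h)+dF(h)u+O(|u|^2)$ has size $\max(1/p,|u|)$, by condition 1. Hence $|F(x)|\ge|x|^d/p$ for all $x$, and $f$ is regular. For $|x|>p$ it follows that $|f(x)|>|x|$, so the orbit of $x$ never reaches $a$.
\end{proof}

\subsection{Inverse branches.}

Put
\[
B(x):=\{x':|x'-x|<|x|\},\qquad \B:=\{z:|z|<p^{d-1}\}.
\]
A \emph{branch} of $f^{-i}$ on one of these balls is a convergent power series map $\rho$ with $f^i\circ\rho=\mathrm{id}$. The derivative of $f^i$ is invertible at each value of $\rho$, so a branch is determined by its value at one point. If $\rho$ is a branch on $\B$ and $\tau\in\Gal(\ol\Q_p/\Q_p)$, then
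\begin{equation}\label{conjugate}
\tau(\rho(z))=\rho^\tau(\tau z),
\end{equation}
where $\rho^\tau$ is the branch on $\B$ whose value at $0$ is $\tau(\rho(0))$.

\begin{lemma}\label{branches}
\begin{itemize}
\item[(i)] There is a branch $\sigma$ of $f^{-1}$ on $\B$, defined over $\Q_p$, such that $y_0:=\sigma(0)$ has size $p$ and direction $\ol h$, and $\sigma(\B)\subseteq B(y_0)$.
\item[(ii)] Let $1<|y|\le p$, and suppose that $y$ has a good direction $b$. Then $y$ has $D-d$ preimages of size $|y|^{1/d}$ with directions in $\ol F^{-1}(b)$, said to be of the \emph{first kind}. If $y\in\B$, it also has $d-1$ preimages of size $|y|^{1/(d-1)}$ and direction $\ol h$, said to be of the \emph{second kind}. Each such preimage $x$ is the value at $y$ of a branch $B(y)\to B(x)$. If $y$ is defined over an algebraic extension of $\Q_p^{\mathrm{ur}}$ whose value group contains $|x|$, then so is $x$.
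\item[(iii)] For $i\le k_0$ there are $D^i$ branches of $f^{-i}$ on $B(y_0)$.
\end{itemize}
\end{lemma}
\begin{proof}
We use Hensel's lemma in the following form. Let $\Phi$ be a polynomial map with integral coefficients, and let $\ol\xi$ be a nonsingular solution of $\ol\Phi(\ol\xi)=\ol\eta$. Then $\Phi$ maps the residue class of $\ol\xi$ bijectively onto that of $\ol\eta$, and the inverse is a power series with integral coefficients. If $\Phi$ and $\eta$ are defined over a henselian field over whose residue field $\ol\xi$ is defined, then the solution of $\Phi(\xi)=\eta$ is defined over that field.

For (i), put $x=\theta h/p+u$. By \eqref{expansion}, $p^{d-1}f(x)$ reduces to
\begin{equation}\label{reduced}
\theta^{d-1}\bigl(\theta\,\ol{F(h)/p}+d\ol F(\ol h)u+\ol{E(h)}\bigr).
\end{equation}
Put $\alpha=\lambda(\ol{F(h)/p})$. Applying $\lambda$ shows that \eqref{reduced} has a zero with $\theta=-\lambda(\ol{E(h)})/\alpha\ne0$. The coordinate $u$ is then determined by an invertible linear system. This zero is nonsingular and defined over $\F_p$, which gives $\sigma$.

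For the first kind, take $\pi$ with $|\pi|^{-d}=|y|$ and put $x=\xi/\pi$. Then $\pi^df(x)$ reduces to $\ol F(\xi)$. Each of the $d^{N-1}-1$ points of $\ol F^{-1}(b)$ gives $d$ solutions of $\ol F(\xi)=\ol{\pi^dy}$. They are nonsingular, by transversality and Euler's identity.

For the second kind, take $\pi$ with $|\pi|^{-(d-1)}=|y|$, so that $|p|<|\pi|<1$, and put $x=\theta h/\pi+u$. Then $\pi^{d-1}f(x)$ reduces to
\[
\theta^{d-1}\bigl(d\ol F(\ol h)u+\ol{E(h)}\bigr).
\]
Since $\lambda(b)\ne0$, applying $\lambda$ gives $d-1$ simple nonzero values of $\theta$, and each of them determines $u$. This proves (ii).

If $y\in\B$ is as in (ii), the two kinds together with $\sigma$ give all $D$ branches on $B(y)$. Each step backwards leads to the direction $\ol h$ or to a preimage under $\ol F$ of the previous direction. Thus (iii) follows by induction from condition 2, except that for $d=2$ the points of size $p$ lie outside $\B$.

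So let $d=2$. A point $y$ of size $p$ met in the induction has direction $\ol h$. Write $\ol{py}=\theta\ol h$ and put $\zeta(y)=\alpha\theta/\lambda(\ol h)$. By \eqref{reduced}, each simple root of
\[
\zeta^2+\omega\zeta=\zeta(y)
\]
gives a preimage $x$ of size $p$ and direction $\ol h$ with $\zeta(x)=\zeta$, and a branch $B(y)\to B(x)$. Since $\zeta(y_0)=-\omega$, condition 3 shows that both roots are simple during the first $k_0$ steps. With the $D-2$ preimages of the first kind, we again have $D$ branches.
\end{proof}

For $d\ge3$ the set $\cT$ lies well inside $\B$. For $d=2$ it does not, and the next lemma provides a substitute.

\begin{lemma}\label{window}
There are a set $Z\subseteq\cT$ of points of size at most $p^{d-3/2}$, and a polynomial $\psi$ of degree at most $1$ over $\C_p$, such that
\[
|\psi|=1\text{ on }Z,\qquad |\psi|\le p^{-1/4}\text{ on }\cT\setminus Z,
\]
and every point of $\cT$ has a preimage under $f^2$ in $Z$.
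\end{lemma}
\begin{proof}
For $d\ge3$ take $Z=\cT$ and $\psi=1$. Let $d=2$, and let $x\in\cT$ with $|x|>1$, so that $f(x)\in\cT$.

If $x$ has direction other than $\ol h$, then $|f(x)|=|x|^2$, and so $|x|\le p^{1/2}$. Thus all points of $\cT$ of size greater than $p^{1/2}$ have direction $\ol h$.

If $x$ has direction $\ol h$, write $x=th+u$ with $u\in\Lambda$ and $|u|<|t|=|x|\le p$. Then
\[
f(x)=t^2F(h)+t\bigl(dF(h)u+E(h)\bigr)+f(u).
\]
When $|u|>1$ the term $t\,dF(h)u$ dominates. Then $f(x)$ has direction in $\ker\lambda$, which does not contain $\ol h$, so $|t||u|=|f(x)|\le p^{1/2}$ and $|u|<p^{1/4}$. When $|u|\le1$ and $|t|<p$ we have $|f(x)|=|x|$.

It follows that no point of $\cT$ has size strictly between $p^{1/2}$ and $p$, since all its iterates would have that same size. Let $Z$ be the set of points of $\cT$ of size $p^{1/2}$ and direction other than $\ol h$. Their directions lie in the finite set $\ol F^{-1}(\ol h)$. Choose an integral linear form $\ell$ with $\ell(h)=0$ whose reduction vanishes nowhere on this set. Then $|\ell|=p^{1/2}$ on $Z$, and the cases above give $|\ell|\le p^{1/4}$ on $\cT\setminus Z$. We take $\psi=\sqrt p\,\ell$.

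Finally, every $y\in\cT$ has a preimage of size $p$. If $|y|<p$, take $\sigma(y)$. If $|y|=p$, the preimages with direction other than $\ol h$ are the $D-2$ simple ones of the first kind. There is therefore a preimage with direction $\ol h$, and by the above it has size $p$. A preimage of the first kind of a point of size $p$ lies in $Z$.
\end{proof}

\subsection{Most preimages have small local degree.}

\begin{lemma}\label{typical}
Put $\varepsilon=(1-\frac1{2D})^{k_0/2}$. If $|T_k|=D^k$, then
\[
\frac1{D^k}\sum_{z\in T_k}\log[\Q_p(z):\Q_p]\le\varepsilon k\log D+O_{k_0}(1).
\]
\end{lemma}
\begin{proof}
Choose $z\in T_k$ uniformly at random and put $z_i=f^{k-i}(z)$. Given $z_0,\dots,z_{i-1}$, the point $z_i$ is uniform among the $D$ preimages of $z_{i-1}$. Call step $i$ a \emph{reset} if $z_{i-1}\in\B$ and $z_i=\sigma(z_{i-1})$. If $z_{i-1}\in\B$, this has probability $1/D$. If $z_{i-1}\notin\B$, then $d=2$ and $z_{i-1}$ has size $p$ and direction $\ol h$, so $z_i\in\B$ with probability at least $(D-2)/D\ge1/2$. Whatever the past, one of the next two steps is thus a reset with probability at least $1/(2D)$.

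Call step $i$ \emph{deep} if none of the steps $l$ with $i-k_0<l\le i$ is a reset. The expected number of deep steps is at most $k_0+\varepsilon k$.

Let $\cF_0=\Q_p(f^{-k_0}(y_0))$, a field of degree at most $(D^{k_0})!$ over $\Q_p$. Suppose that step $i$ is not deep, with a reset at step $l$. By Lemma \ref{branches}(iii), $z_i=\rho(z_{l-1})$ for a branch $\rho$ on $\B$ with $\rho(0)$ defined over $\cF_0$. By \eqref{conjugate}, $z_i$ is then defined over $\cF_0(z_{i-1})$. A deep step multiplies $[\cF_0(z_i):\cF_0]$ by at most $D$, and the lemma follows.
\end{proof}

\section{Bounding Galois orbits from below.}\label{orbits}

In this section we prove Theorem \ref{criterion}. The main step is a weak, but uniform, equidistribution statement at $p$. Equidistribution of small points in higher dimension is due to Yuan \cite{yuan}. The use of determinants in a basis built from the iterates of $f$ comes from Baker and Rumely \cite{br} and, in higher dimension, from Looper \cite{looper2}; Yap \cite{yap} uses it to prove quantitative equidistribution at archimedean places. We need a $p$-adic estimate on the variety of frames, for sets which shrink exponentially with $n$, and we prove it directly.

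\subsection{Polynomials on the backward orbit.}

\begin{lemma}\label{polys}
Let $f\in\cP(H)$ be regular, let $a\in\Z^N\cap[-H,H]^N$, and let $R$ be the resultant of $F$.
\begin{itemize}
\item[(i)] Every polynomial of degree $k$ over $\Q$ is a sum of terms $\mu\cdot(Q\circ f)$, where $\mu$ is a monomial of degree at most $N(d-1)$ and $\deg\mu+d\deg Q\le k$. Hence, if $k<d^n$, it is a linear combination of products
\begin{equation}\label{products}
\mu_0(x)\,\mu_1(f(x))\cdots\mu_{n-1}(f^{n-1}(x))
\end{equation}
of degree at most $k$, where the $\mu_i$ are monomials of degree at most $N(d-1)$.
\item[(ii)] If $|T_n|=D^n$, no nonzero polynomial of degree less than $d^n$ vanishes on $T_n$.
\item[(iii)] For $x\in\cT$, the coordinates of $Rx$ are algebraic integers whose complex conjugates are at most $H^{O(1)}$ in absolute value.
\end{itemize}
\end{lemma}
\begin{proof}
By Macaulay's theorem, a form of degree $k>N(d-1)$ can be written as $\sum Q_iF_i$ with forms $Q_i$ of degree $k-d$. This differs from $\sum Q_if_i$ by terms of lower degree, and (i) follows by induction.

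The quotient of $\Q[x]$ by the top-degree forms of $f^n$ has a basis of $D^n$ monomials, which includes all monomials of degree less than $d^n$. By the same induction, these $D^n$ monomials generate $\Q[x]$ as a module over $\Q[f^n]$. They therefore span the functions on $T_n$, and so are linearly independent there. This gives (ii).

For (iii), the resultant satisfies identities $Rx_i^m=\sum_kQ_{ik}F_k$, where the coefficients of the forms $Q_{ik}$ are integer polynomials in those of $F$. At a finite place $v$ this gives $|F(x)|_v\ge|R|_v|x|_v^d$, so a point with $|x|_v>1/|R|_v$ has $|f(x)|_v>|x|_v$ and never reaches $a$. At an infinite place it gives $|F(x)|_v\ge H^{-O(1)}|x|_v^d$, and we argue in the same way.
\end{proof}

\subsection{Every orbit meets every branch.}

\begin{proposition}\label{equi}
There are constants $c>0$ and $C$, independent of $k_0$, with the following property. Let $f$, $a$ and $H$ be as in Theorem \ref{criterion}. Suppose that $T_n$ is a single Galois orbit of $D^n$ points, and that
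\[
n\ge C\log\log H,\qquad 1\le j\le \frac n{10N}.
\]
Let $\rho=(\rho_\nu)$ be a tuple of branches of $f^{-(j+2)}$ on $\B$, with values of size at most $p$, such that $\rho(z)$ is a frame for every $z\in\B$. Then for each Galois orbit $\Sigma$ of frames over points of $T_n$,
\[
|\{z\in T_{n-j}:\rho(z)\in\Sigma\}|\ge cD^{n-j}.
\]
\end{proposition}
\begin{proof}
Let $\Sigma^*$ be the set of all frames over points of $T_n$, and let
\[
U:=\{\rho(z):z\in Z\cap T_{n-j}\}\subseteq\Sigma^*.
\]
The orbit $\Sigma$ contains a frame over each point of $T_n$, so $|\Sigma|\ge D^n$. It is therefore enough to show that $|\Sigma\cap U|\ge cD^{-j}|\Sigma|$. By enlarging $C$ we may assume that $n$ is large.

\textbf{Step 1}: A nonzero determinant. Put $L=\lfloor d^n/(2D^2|W|)\rfloor$. Let $V$ be the $\Q$-vector space of functions on the variety of frames given by polynomials of degree at most $L$ in each $x_\nu$, and let $r=\dim V$. Two applications of Lemma \ref{polys}(i) show that $V$ lies in the span of $O(1)$ fixed functions multiplied by polynomials of degree at most $D^2L$ in the base point $y$. Hence
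\begin{equation}\label{rbound}
r\ll L^N.
\end{equation}

Let $P\in V$ be nonzero. Since the variety of frames is irreducible, the product of the values of $P$ at the frames over $y$ is a nonzero rational function of $y$. It is integral over $\Q[y]$, so it is a polynomial. Over $\C$ the second preimages of $y$ grow at most linearly with $y$, so its degree is at most $D^2|W|L<d^n$. By Lemma \ref{polys}(ii), $P$ does not vanish on all of $\Sigma$. As $\Sigma$ is Galois stable, restriction to $\Sigma$ remains injective on $V\otimes\ol\Q$, and hence on $V\otimes\C_p$.

By Lemma \ref{polys}(i), $V$ has a basis $P_1,\dots,P_r$ in which each element is a product of $D^2$ expressions \eqref{products}, one in each $x_\nu$. Choose $\bx_1,\dots,\bx_r\in\Sigma$ with
\[
\Delta:=\det\bigl(P_i(\bx_k)\bigr)\ne0.
\]
Each entry is a product of $O(n)$ coordinates of points of $\cT$, and $\log r\ll n$. By Lemma \ref{polys}(iii), some integer multiple of $\Delta$ is a nonzero algebraic integer whose complex conjugates are at most $H^{O(nr)}$. Its norm is a nonzero integer, and so
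\begin{equation}\label{lower}
\frac1{|G_{n+2}|}\sum_{\gamma\in G_{n+2}}\log_p|\gamma\Delta|\ge-O(nr\log H).
\end{equation}
Here $\log_p$ is the real logarithm to base $p$.

\textbf{Step 2}: A polynomial which peaks on $U$. Put $g=f^{j+2}$, $\delta=d^{j+2}$ and $s=\lfloor d^{n/2}\rfloor$. Write $g(x)-g(x')=A(x,x')(x-x')$, where $A$ is a matrix of integer polynomials of degree less than $\delta$, and let $\Bez=\det A$. We have $A(x,x)=dg(x)$. Thus, when $g(x)=z\in\B$,
\begin{equation}\label{indicator}
\Bez(x,\rho_\nu(z))\det d\rho_\nu(z)=
\begin{cases}1&\text{ if }x=\rho_\nu(z),\\0&\text{ otherwise.}\end{cases}
\end{equation}

The branch $\rho_\nu$ is a power series in $p^{d-1}z$ with coefficients of size at most $p$. Let $\tilde\rho_\nu$ be its truncation at degree $s$. On $\cT$ we have $|p^{d-1}z|\le1$, so that $|\tilde\rho_\nu|\le p$ and $|d\tilde\rho_\nu|\le1$. On $Z$ we have $|p^{d-1}z|\le p^{-1/2}$, so that
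\[
|\rho_\nu-\tilde\rho_\nu|\le p^{1-s/2},\qquad|d\rho_\nu-d\tilde\rho_\nu|\le p^{-s/2}.
\]
Define
\[
\varphi_\nu(x):=\Bez\bigl(x,\tilde\rho_\nu(g(x))\bigr)\det d\tilde\rho_\nu(g(x)).
\]
For $x\in T_{n+2}$ we get $|\varphi_\nu(x)|\le p^{N\delta}$. If moreover $g(x)\in Z$, then $\varphi_\nu(x)$ differs from \eqref{indicator} by at most $p^{N\delta-s/2}$.

For a frame $\bx$, let $z$ denote the common value of the $g(x_\nu)$, and put
\[
\varphi(\bx):=\psi(z)^s\prod_\nu\varphi_\nu(x_\nu).
\]
Since $s\ge8D^2N\delta$, Lemma \ref{window} gives
\begin{equation}\label{peak}
|\varphi|=1\text{ on }U,\qquad|\varphi|\le p^{-s/8}\text{ on }\Sigma^*\setminus U.
\end{equation}
The degree of $\varphi$ is $O(s\delta^2)=O(d^{7n/10})$, which is at most $L/2$.

\textbf{Step 3}: An upper bound for the determinant. Give $V\otimes\C_p$ the maximum norm $\|\cdot\|$ over $\Sigma^*$. Let $V'$ be the subspace of functions
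\[
P=\varphi(\bx)\,Q(f^2(z)),\qquad\deg Q\le\frac L{2d^{j+4}}.
\]
By Lemma \ref{window}, the map $\bx\mapsto f^2(z)$ sends $U$ onto $T_{n-j-2}$. By \eqref{peak}, $\|P\|$ is thus the maximum of $|Q|$ on $T_{n-j-2}$, and
\begin{equation}\label{small}
|P|\le p^{-s/8}\|P\|\quad\text{on }\Sigma^*\setminus U.
\end{equation}
By Lemma \ref{polys}(ii), $P\ne0$ when $Q\ne0$. With \eqref{rbound}, this shows that $\kappa:=\dim V'$ satisfies
\[
\kappa\gg L^ND^{-j}\gg rD^{-j}.
\]

By Gaussian elimination, $V\otimes\C_p$ has an orthonormal basis $P'_1,\dots,P'_r$ whose first $\kappa$ members lie in $V'$. By Lemma \ref{ball} we have $\|P_i\|\le p^{O(n)}$, so the matrix expressing the $P_i$ in this basis has determinant of size at most $p^{O(nr)}$. For $\gamma\in G_{n+2}$, let $u_\gamma$ be the number of $k$ with $\gamma\bx_k\in U$. By \eqref{small}, each term in the expansion of $\det(P'_i(\gamma\bx_k))$ has at least $\kappa-u_\gamma$ factors of size at most $p^{-s/8}$, and its other factors have size at most $1$. Hence
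\[
\log_p|\gamma\Delta|\le O(nr)-\frac s8(\kappa-u_\gamma).
\]
Since $\Sigma$ is a single orbit, the average of $u_\gamma$ is $r|\Sigma\cap U|/|\Sigma|$. Comparing with \eqref{lower}, we find that
\[
\frac{|\Sigma\cap U|}{|\Sigma|}\ge\frac\kappa r-O\left(\frac{n\log H}{d^{n/2}}\right).
\]
Here $\kappa/r\gg D^{-j}\ge d^{-n/10}$. If $C$ is large enough, the error term is less than half of $\kappa/r$, and the proposition follows.
\end{proof}

\subsection{Proof of Theorem \ref{criterion}.}\label{conclusion}

With $c$ as in Proposition \ref{equi}, we now fix $k_0$ so large that the number $\varepsilon$ of Lemma \ref{typical} satisfies
\begin{equation}\label{k0}
\frac{|W|\,\varepsilon\log D}{c}<\frac{\log2}{50N}.
\end{equation}
By induction it suffices to show that level $n$ is large. We take $C_0\ge C$, and large enough for what follows. Choose an odd $j\ge3$ with $n/(20N)\le j\le n/(10N)$.

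Starting from $y_0=\sigma(0)$, choose $y_1,\dots,y_j$ with $f(y_i)=y_{i-1}$ as follows. If $d\ge3$, every $y_i$ is of the second kind. If $d=2$, then $y_i$ is of the first kind for odd $i$ and of the second kind for even $i$. All directions which occur are $\ol h$ or lie in $\ol F^{-1}(\ol h)$, so Lemma \ref{branches}(ii) applies at each step. We have
\[
|y_i|=p^{1/e_i},\qquad
e_i=\begin{cases}(d-1)^i&\text{ if }d\ge3,\\2^{\lceil i/2\rceil}&\text{ if }d=2.\end{cases}
\]
Composing the corresponding branches with $\sigma$ gives a branch $\B\to B(y_{j-1})$ of $f^{-j}$. The point $y_{j-1}$ has direction $\ol h$ and size less than $p$. By Lemma \ref{branches} there are $D^2$ branches of $f^{-2}$ on $B(y_{j-1})$. We thus obtain a tuple $\rho$ as in Proposition \ref{equi}, with $\rho(0)$ a frame over $y_{j-1}$. In particular there are frames over some, and hence over all, points of $T_n$.

These frames form at most $|W|$ Galois orbits $\Sigma$. By Proposition \ref{equi} and Lemma \ref{typical}, for each orbit there is a point $z_\Sigma\in T_{n-j}$ with
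\[
\rho(z_\Sigma)\in\Sigma,\qquad\log[\Q_p(z_\Sigma):\Q_p]\le c^{-1}\varepsilon n\log D+O(1).
\]
Let $\cF$ be the field generated by all the $z_\Sigma$ over $\Q_p^{\mathrm{ur}}$, and let $e$ be its ramification index. By \eqref{k0}, and since $n$ is large,
\[
e<2^{n/(40N)}\le2^{j/2}.
\]
Put $\cF'=\cF(p^{1/e_{j-1}})$. Since $p\nmid e_{j-1}$, Abhyankar's lemma shows that $\cF'$ has ramification index $\mathrm{lcm}(e,e_{j-1})$. By Lemma \ref{branches}(ii), $y_{j-1}$ is defined over $\cF'$. On the other hand, let $q$ be a prime dividing $e_j/e_{j-1}$. The $q$-part of $e_j$ is at least $2^{j/2}>e$, and it exceeds the $q$-part of $e_{j-1}$. So $e_j\nmid\mathrm{lcm}(e,e_{j-1})$, and $y_j$ is not defined over $\cF'$.

Choose $\tau\in\Gal(\ol\Q_p/\cF')$ which moves $y_j$. Then $\tau(\rho(0))=\rho(0)w$ for some $w\in W$. The image of $w$ in $S_D$ is nontrivial, and it has a fixed point because $\tau$ fixes $\sigma(y_{j-1})$. By \eqref{conjugate},
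\[
\tau(\rho(z_\Sigma))=\rho(z_\Sigma)w,
\]
and so $\Sigma w=\Sigma$ for \emph{every} orbit $\Sigma$. Thus $w$ lies in the kernel $W_0$ of the action of $W$ on the set of orbits. The stabilizer of an orbit is a conjugate of $\Gamma_n$, so $W_0$ is a normal subgroup of $W$ contained in $\Gamma_n$.

A normal subgroup of $S_D$ containing a nontrivial element with a fixed point contains $A_D$. Hence the image of $W_0$ in $S_D$ contains $A_D$. Next, let $g_1,g_2$ lie in a factor of $S_D^D$ which is moved by $w$. The commutators $[[w,g_1],g_2]$ lie in $W_0$ and generate the alternating subgroup of that factor. By normality $W_0\supseteq A_D^D$. So level $n$ is large, and Theorem \ref{criterion} is proved.

\section{How large is the Galois group?}\label{groups}

We now prove Lemma \ref{grouplemma}. Put
\[
J_n:=\Gal(K_{n+1}/K_n)\subseteq S_D^{T_n}.
\]
We show by induction that $J_n\supseteq A_D^{T_n}$. For $n=0$ this is part of the definition of a large level. Let $n\ge1$, and assume the claim for all smaller values.

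We first show that $J_n$ acts on each fibre $f^{-1}(v)$, $v\in T_n$, as $A_D$ or $S_D$. The stabilizer of $v$ in $G_{n+1}$ does so, and $J_n$ is normal in it. If the assertion fails, then $J_n$ acts trivially on the fibre. The stabilizer $S$ of $v$ in $G_n$ then has a chief factor isomorphic to $A_D$.

Put $v_k=f^{n-k}(v)$. By induction, $\Gal(K_n/K_k)$ is transitive on $f^{-(n-k)}(v_k)$, so $S$ maps onto the stabilizer of $v_k$ in $G_k$. Filter $S$ by the kernels of its actions on the levels $T_k$. The $k$th graded piece is the stabilizer of $v_k$ in $J_{k-1}$. It contains
\[
A_{D-1}\times A_D^{T_{k-1}\setminus\{v_{k-1}\}},
\]
with abelian quotient. Moreover $S$ fixes no point $u\ne v_{k-1}$ of $T_{k-1}$: at the first level where the ancestors of $u$ and $v$ differ, the factor $A_{D-1}$ moves the ancestor of $u$. Thus each chief factor of $S$ is abelian, or is $A_{D-1}$, or is $A_D^m$ with $m\ge2$. This is a contradiction.

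The commutator subgroup $J_n'\subseteq A_D^{T_n}$ therefore maps onto every factor. Call $v$ and $v'$ \emph{linked} if the two projections of $J_n'$ have the same kernel. Since $A_D$ is simple and nonabelian, Goursat's lemma shows that $J_n'=A_D^{T_n}$ unless two distinct points are linked.

Linking is a Galois invariant equivalence relation. If $v$ and $v'$ are linked and $f(v)\ne f(v')$, then an element of $J_{n-1}$ fixes $v$ and moves $v'$ within its fibre. We may thus assume that $v\ne v'$ are linked and $f(v)=f(v')$. Level $n-1$ is large, so some $\gamma\in G_{n+1}$ fixes $v$ and $v'$, acts trivially on $f^{-1}(v)$, and acts nontrivially on $f^{-1}(v')$. But $\gamma$ normalizes the image of $J_n'$ in $A_D\times A_D$, which is the graph of an isomorphism. Its action on $f^{-1}(v')$ then centralizes $A_D$, and so is trivial. This contradiction proves Lemma \ref{grouplemma}.

\section{Almost all polynomial maps are stable.}\label{sieve}

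To deduce Theorems \ref{main} and \ref{hilbert} from Theorem \ref{criterion}, we must find an admissible prime and treat the low levels.

\begin{lemma}\label{plenty}
Almost all $f\in\cP(\Z)$ have an admissible prime.
\end{lemma}
\begin{proof}
We show that a large prime $p$ is admissible for a proportion at least $1/(2p)$ of the maps modulo $p^2$. Since $\sum1/p$ diverges, the lemma then follows from the Chinese remainder theorem.

There are at least $p^{N-1}$ choices of $\ol h$, and $\ol F(\ol h)=0$ holds for a proportion $p^{-N}$ of the maps. Conjugating by $GL_N(\Z_p)$, we may take $h=(1,0,\dots,0)$. It remains to show that the other conditions hold for a proportion $1-O(1/p)$ of the maps with $\ol F(\ol h)=0$. The condition on $F(h)/p$ excludes a proportion $1/p$ of the lifts of each $\ol f$. The rest are constructible conditions on $\ol f$, defined over $\Z$. So it suffices to show that over $\C$ they hold on a nonempty Euclidean open subset of the linear space $\{F(h)=0\}$. They persist under small perturbations within this space, and one example is therefore enough.

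For $N=1$ this is clear. For $N\ge2$, consider the forms $x_1^{d-1}x_i-x_i^d$ with $2\le i\le N$. They define a set $S$ of $d^{N-1}$ points, which contains $h$ and avoids the hyperplane $x_1=0$. Let $\ell$ be a linear form vanishing at $h$ and at no other point of $S$, and put
\[
F=\bigl(t\,\ell^d,\;x_1^{d-1}x_2-x_2^d,\;\dots,\;x_1^{d-1}x_N-x_N^d\bigr),\qquad t\ne0.
\]
Then $h$ is the only zero of $F$, and the image of $dF(h)$ is the hyperplane $x_1=0$. For $b_1\ne0$ the condition $F(\xi)\in\C b$ reads
\[
\xi_1^{d-1}\xi_i-\xi_i^d=t\,(b_i/b_1)\,\ell(\xi)^d\qquad(2\le i\le N).
\]
Fix a small compact neighbourhood of $S$. If $t$ is small, then for each $b$ in it these equations have exactly $d^{N-1}$ solutions, all in the same neighbourhood. So $h$ and all its iterated preimages are good. Finally choose $E$ so that the first coordinate of $E(h)$ is large. For $d=2$ the critical point of $\zeta^2+\omega\zeta$ then escapes to infinity, and all iterates have simple roots.
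\end{proof}

\begin{lemma}\label{generic}
As $(f,y)$ varies in $\cP\times\A^N$, the system $f^2(x)=y$ has monodromy group $W$ over $\C$.
\end{lemma}
\begin{proof}
First consider the system $f(x)=y$. The triples $(f,x,x')$ with $x\ne x'$ and $f(x)=f(x')$ form a vector bundle over the space of pairs $(x,x')$, so its monodromy is doubly transitive. For a general linear form $\ell$, the map
\[
g=\bigl(x_1^d-dx_1+\ell(x_2,\dots,x_N),\;x_2^d,\;\dots,\;x_N^d\bigr)
\]
has exactly $D-1$ points in its fibre over $y^*=g(1,\dots,1)$. The local monodromy there is a transposition, and so the group is $S_D$.

It follows that the group of $f^2(x)=y$ maps onto $S_D$, and that the stabilizer of a point $z\in f^{-1}(y)$ acts on $f^{-1}(z)$ as $S_D$. It is now enough to find a transposition in the group. Take a fibre $g^{-1}(y')=\{z_1,\dots,z_D\}$ of $D$ distinct points. Choose an affine automorphism $A$ such that $Az_1=y^*$ and $Az_2,\dots,Az_D$ lie outside the branch locus of $g$. For $f=A^{-1}\circ g$, the fibre of $f^2$ over $A^{-1}y'$ has exactly $D^2-1$ points, which gives the transposition.
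\end{proof}

We use two standard tools. The first is a consequence of Gallagher's large sieve inequality \cite[Lemma A]{gallagher}. Duke \cite{duke} applied that inequality to Galois images of elliptic curves, and like N. Jones \cite{njones} we apply it to one conjugacy class at a time.

\begin{lemma}\label{largesieve}
Let sets $\Omega(p)\subseteq\F_p^k$ be given. The number of $m\in\Z^k\cap[-X,X]^k$ whose reduction lies in $\Omega(p)$ for no prime $p\le\sqrt X$ is
\[
\ll_k X^k\Bigl(\sum_{p\le\sqrt X}|\Omega(p)|p^{-k}\Bigr)^{-1}.
\]
\end{lemma}

The second follows from the Chebotarev theorem for schemes of finite type over $\Z$ (see \cite[Chapter 9]{serre}).

\begin{lemma}\label{chebotarev}
Consider a connected finite \'etale Galois cover of a dense open subset of $\A^k_\Q$, and a conjugacy class $\cC$ in its group. There is a constant $c'>0$ such that, for a set of primes $p$ of positive lower density, at least $c'p^k$ points of $\F_p^k$ have Frobenius class $\cC$.
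\end{lemma}

\begin{proof}[Proof of Theorem \ref{main}]
Let $H$ be large and put $n_0=\lceil C_0\log\log H\rceil$, so that $D^{n_0}\le(\log H)^{O(1)}$. Fix $n<n_0$ and a conjugacy class $\cC\subset W$. Call a pair $(f,t)\in\cP(\F_p)\times\F_p^N$ a \emph{witness} if $f$ is regular, $\det df^n(t)\ne0$, and $t$ has $D^2$ second preimages on which Frobenius acts through $\cC$. Define
\[
\Omega(p):=\{f\in\cP(\F_p):\text{ there is a witness }(f,t)\text{ with }f^n(t)=a\}.
\]

The determinant $\det df^n(t)$ is a polynomial in $(f,t)$ of degree $O(d^n)$. It is nonzero modulo every prime, as one sees from the identity map, so it has $O(d^np^{M+N-1})$ zeros. By Lemmas \ref{generic} and \ref{chebotarev}, there are $\gg p^{M+N}$ witnesses for all $p>H^{1/4}$ in a fixed set of primes of positive lower density. Conjugation by a translation preserves witnesses and translates $f^n(t)$. So $\gg p^M$ witnesses have $f^n(t)=a$, and each $f$ occurs in at most $D^n$ of these. Hence
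\[
\sum_{p\le\sqrt H}|\Omega(p)|p^{-M}\gg\frac{\sqrt H}{D^n\log H}.
\]
We apply Lemma \ref{largesieve} for each $n<n_0$ and each $\cC$. It shows that all but $O(H^{M-1/2}(\log H)^{O(1)})$ of the maps $f\in\cP(H)$ reduce into $\Omega(p)$ for some $p$, for every such $n$ and $\cC$.

Let $f$ be one of the remaining maps; it is regular. Suppose that $n<n_0$ and that $T_n$ is a single Galois orbit of $D^n$ points, as is the case for $n=0$. By Hensel's lemma, the point $t$ of a witness lifts to some $\beta\in T_n\cap\Z_p^N$. The second preimages of $t$ lift to $D^2$ second preimages of $\beta$, on which Frobenius acts through $\cC$. Thus $\Gamma_n$ is defined and meets every conjugacy class of $W$. By Jordan's theorem, $\Gamma_n=W$. By induction all levels $n<n_0$ are large, and $T_{n_0}$ is a single orbit of $D^{n_0}$ points.

Since $\Gamma_0=W$, the map $f$ has full monodromy. By Lemma \ref{plenty}, almost all of these maps also have an admissible prime. For them, Theorem \ref{criterion} shows that the levels $n\ge n_0$ are large as well.
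\end{proof}

\begin{proof}[Proof of Theorem \ref{hilbert}]
The first assertion has just been proved. For the second, fix $f$, and take $H=X$ so large that $f\in\cP(H)$. For $n<n_0$ and a class $\cC$, let $\Omega(p)\subseteq\F_p^N$ be the set of points $f^n(t)$ for which $(\ol f,t)$ is a witness. If $p$ is large in terms of $f$, then $\ol f$ is finite and separable, so $\det d\ol f^n$ is a nonzero polynomial of degree $O(d^n)$. Lemma \ref{chebotarev}, applied to the variety of frames of $f$, gives $|\Omega(p)|\gg_fp^N/D^n$ for all $p>X^{1/4}$ in a fixed set of primes of positive lower density. We now apply Lemma \ref{largesieve} to the point $a$, and conclude as before.
\end{proof}

\section{The prime divisors of an orbit have density zero.}\label{primes}

Odoni \cite{odoni} studied the groups $G_n$ in order to bound the density of the primes dividing an orbit. By Theorem \ref{main}, the following applies to almost all $f$. The martingale argument in its proof is due to R. Jones \cite{rjones}.

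\begin{corollary}
Suppose that $D\ge5$ and that every level is large for $(f,a)$. Then for every $x\in\Z^N$, the set
\[
\{p:\ f^n(x)\equiv a\bmod p\text{ for some }n\ge1\}
\]
has density zero in the primes.
\end{corollary}
\begin{proof}
By stability, $f^n(x)\ne a$ for $n\ge1$. So, given $k$, the congruence $f^k(t)\equiv a$ is soluble modulo all but finitely many primes of the set. By the Chebotarev theorem, the upper density of the set is at most the proportion of elements of $G_k$ with a fixed point on $T_k$.

Let $\gamma$ be a Haar random element of $\varprojlim G_k$, and let $Y_k$ be its number of fixed points on $T_k$. Condition on the image of $\gamma$ in $G_k$, and on the signs of its actions on the fibres over these fixed points. By Lemma \ref{grouplemma}, those actions are then independent and uniform on cosets of $A_D$. On each coset the mean number of fixed points is $1$, and each coset contains a permutation without fixed points. Thus $(Y_k)$ is a nonnegative integer-valued martingale, and given the past, $Y_{k+1}=0$ with probability at least $(2/D!)^{Y_k}$. By the martingale convergence theorem, $Y_k$ is almost surely eventually constant, and the last bound forces the constant to be $0$. Hence the probability that $Y_k>0$ tends to $0$.
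\end{proof}

\begin{thebibliography}{99}

\bibitem{alos} O. Ahmadi, F. Luca, A. Ostafe and I. E. Shparlinski, \emph{On stable quadratic polynomials}, Glasgow Math. J. \textbf{54} (2012), 359--369.

\bibitem{br} M. Baker and R. Rumely, \emph{Equidistribution of small points, rational dynamics, and potential theory}, Ann. Inst. Fourier \textbf{56} (2006), 625--688.

\bibitem{trends} R. Benedetto, P. Ingram, R. Jones, M. Manes, J. H. Silverman and T. J. Tucker, \emph{Current trends and open problems in arithmetic dynamics}, Bull. Amer. Math. Soc. \textbf{56} (2019), 611--685; arXiv:1806.04980.

\bibitem{bj} R. Benedetto and J. Juul, \emph{Odoni's conjecture for number fields}, Bull. London Math. Soc. \textbf{51} (2019), 237--250.

\bibitem{bdght} A. Bridy, J. R. Doyle, D. Ghioca, L.-C. Hsia and T. J. Tucker, \emph{A question for iterated Galois groups in arithmetic dynamics}, arXiv:1910.02828.

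\bibitem{cohen} S. D. Cohen, \emph{The distribution of Galois groups and Hilbert's irreducibility theorem}, Proc. London Math. Soc. \textbf{43} (1981), 227--250.

\bibitem{dk} P. Dittmann and B. Kadets, \emph{Odoni's conjecture on arboreal Galois representations is false}, Proc. Amer. Math. Soc. \textbf{150} (2022), 3335--3343.

\bibitem{duke} W. Duke, \emph{Elliptic curves with no exceptional primes}, C. R. Acad. Sci. Paris S\'er. I \textbf{325} (1997), 813--818.

\bibitem{gallagher} P. X. Gallagher, \emph{The large sieve and probabilistic Galois theory}, Proc. Sympos. Pure Math. \textbf{24}, Amer. Math. Soc., 1973, 91--101.

\bibitem{ingram} P. Ingram, \emph{Arboreal Galois representations and uniformization of polynomial dynamics}, Bull. London Math. Soc. \textbf{45} (2013), 301--308.

\bibitem{njones} N. Jones, \emph{Almost all elliptic curves are Serre curves}, Trans. Amer. Math. Soc. \textbf{362} (2010), 1547--1570.

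\bibitem{rjones} R. Jones, \emph{The density of prime divisors in the arithmetic dynamics of quadratic polynomials}, J. London Math. Soc. \textbf{78} (2008), 523--544.

\bibitem{jl} R. Jones and A. Levy, \emph{Eventually stable rational functions}, Int. J. Number Theory \textbf{13} (2017), 2299--2318.

\bibitem{jr} R. Jones and J. Rouse, \emph{Galois theory of iterated endomorphisms}, Proc. London Math. Soc. \textbf{100} (2010), 763--794.

\bibitem{looper1} N. Looper, \emph{Dynamical Galois groups of trinomials and Odoni's conjecture}, Bull. London Math. Soc. \textbf{51} (2019), 278--292.

\bibitem{looper2} N. Looper, \emph{Arakelov--Green's functions for dynamical systems on projective varieties}, arXiv:2404.06981.

\bibitem{odoni} R. W. K. Odoni, \emph{The Galois theory of iterates and composites of polynomials}, Proc. London Math. Soc. \textbf{51} (1985), 385--414.

\bibitem{serre} J.-P. Serre, \emph{Lectures on $N_X(p)$}, CRC Press, 2012.

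\bibitem{specter} J. Specter, \emph{Polynomials with surjective arboreal Galois representations exist in every degree}, arXiv:1803.00434.

\bibitem{stoll} M. Stoll, \emph{Galois groups over $\Q$ of some iterated polynomials}, Arch. Math. \textbf{59} (1992), 239--244.

\bibitem{yap} J. W. Yap, \emph{Quantitative equidistribution of small points for canonical heights}, arXiv:2410.21679.

\bibitem{yuan} X. Yuan, \emph{Big line bundles over arithmetic varieties}, Invent. Math. \textbf{173} (2008), 603--649.

\end{thebibliography}

\end{document}
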